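# Sharp minimax hypothesis testing for curve registration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two periodic signals are observed in Gaussian white noise of level $\sigma$, and we test whether one is a translate of the other. For alternatives in a Sobolev ball of smoothness $s$, Collier located the minimax separation rate between $\sigma^{4s/(4s+1)}$ and $(\sigma^2\sqrt{\log\sigma^{-1}})^{2s/(4s+1)}$. We prove that the logarithmic factor is necessary, and we compute the exact separation constant for every smoothness and every radius. We also determine the limit of the minimax second kind error throughout the critical window around this constant. This limit is attained by tests that know neither the smoothness nor the radius.

**Keywords:** adaptive testing, composite null hypothesis, exact separation constant, minimax hypothesis testing.

## Introduction

### Curve registration

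Registration methods extract a common pattern from noisy signals by undoing a deformation, the simplest one being a translation. Before aligning two signals, one may want to check that a translation really accounts for their difference. In keypoint matching for images, this check is the goal itself. Collier and Dalalyan [4] describe this application and survey the related estimation problems. Here we determine how small a departure from the translation model can be detected.

### Shifted curve model

We work in the setting of Collier [3]. The Fourier coefficients $\mathbf c,\mathbf c^\#$ of the two signals are observed through
$$Y_j=c_j+\sigma\xi_j,\qquad Y_j^\#=c_j^\#+\sigma\xi_j^\#,\qquad j=1,2,\dots\tag{1}$$
The level $\sigma$ is known, and the real and imaginary parts of all the $\xi_j,\xi_j^\#$ are independent $\mathcal N(0,1)$ variables. For $s,L>0$, put
$$d^2(\mathbf c,\mathbf c^\#)=\min_\tau\sum_{j\ge1}|c_j-e^{-\mathrm ij\tau}c_j^\#|^2,\qquad \mathcal F_{s,L}=\Big\{\mathbf c:\sum_{j\ge1}j^{2s}|c_j|^2\le L^2\Big\}.$$
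The null hypothesis and the alternative at distance $r$ are
$$\Theta_0=\{(\mathbf c,\mathbf c^\#)\in l_2\times l_2: d=0\},\qquad \Theta_1^{s,L}(r)=\{(\mathbf c,\mathbf c^\#)\in\mathcal F_{s,L}\times\mathcal F_{s,L}: d\ge r\}.$$

### Minimax testing

The errors of a possibly randomized test $\psi$ are $\alpha(\psi)=\sup_{\Theta_0}\mathbf E\psi$ and $\beta(\psi,\Theta_1)=\sup_{\Theta_1}\mathbf E(1-\psi)$. We study, as $\sigma\to0$, the minimax second kind error
$$\beta_\sigma(\alpha,r)=\inf\big\{\beta(\psi,\Theta_1^{s,L}(r)):\alpha(\psi)\le\alpha\big\},\qquad 0<\alpha<1.$$
If $\beta_\sigma(\alpha,C\rho_\sigma)$ tends to $1-\alpha$ for $C<C^*$ and to $0$ for $C>C^*$, then $\rho_\sigma$ is the minimax separation rate and $C^*$ is the exact separation constant.

For the detection of a single signal in a Sobolev ball, Ingster [9] found the rate $\sigma^{4s/(4s+1)}$, and Ermakov [6] found the limit of the minimax error at that rate. The monograph [10] gives a general account.

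### Composite null hypothesis testing

Many composite null hypotheses can be tested at the same rate as a simple one; see Horowitz and Spokoiny [8] and Gayraud and Pouet [7]. For the shifted curve model, Collier [3] proved that a generalized likelihood ratio test is consistent at a large enough multiple of $(\sigma^2\sqrt{\log\sigma^{-1}})^{2s/(4s+1)}$. His lower bound, obtained by reduction to signal detection, is of order $\sigma^{4s/(4s+1)}$. He suggested that the logarithm might be an unavoidable price for the unknown shift. Collier and Dalalyan [4] studied the null distribution and the consistency of weighted versions of the statistic. We know of no later improvement of either minimax bound.

### Adaptive testing

In signal detection, not knowing $s$ costs a power of $\log\log\sigma^{-1}$ (Spokoiny [14]). Ji and Nussbaum [12] showed that Ermakov's limit cannot be attained adaptively even when only $L$ is unknown. For model (1), the rate of the upper bound is attained adaptively in [3], with a constant that is not optimized.

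### Our contribution

Write $\ell=\log\sigma^{-1}$. We prove that, for all $s,L>0$, the minimax separation rate and the exact separation constant are
$$\rho_\sigma=\big(\sigma^2\sqrt\ell\,\big)^{\frac{2s}{4s+1}},\qquad C^*=\Big(\frac{32}{2s+1}\Big)^{\frac s{4s+1}}\big(2(4s+1)L^2\big)^{\frac1{8s+2}}.\tag{2}$$
For $s=L=1$ we get $C^*\approx2.02$, while the sufficient constant of [3] is about $3.43$.

The transition takes place in a window of relative width $\ell^{-1/2}$. To describe it, set
$$a=\sqrt{\frac{8\ell}{4s+1}},\qquad r_\sigma(h)=C^*\rho_\sigma\Big(1+\frac{4s}{4s+1}\,\frac ha\Big)^{1/2},\qquad h\in\mathbb R.\tag{3}$$
Let $\Phi$ be the standard Gaussian distribution function and let $q=\Phi^{-1}(1-\sqrt\alpha)$. Our main result is
$$\lim_{\sigma\to0}\beta_\sigma(\alpha,r_\sigma(h))=\beta^*(\alpha,h):=\begin{cases}1-\alpha/\Phi(-h),&h\le q,\\[2pt] \Phi(2q-h),&h\ge q.\end{cases}\tag{4}$$
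In contrast with signal detection, this limit can be attained without knowing $s$ or $L$.

Several ingredients come from earlier work.

- The weights and the shape of the Gaussian priors are those of Ermakov [6]. The weighted distance between shifted observations is the statistic of [4].
- The lower bound uses the truncated second moment method [10]. The loss of mass that it exhibits is familiar from multichannel detection [11] and from the random energy model [1]. Our priors lead to a problem of detecting correlation under a hidden shift, which resembles the hidden permutation problem studied in [5].
- Splitting a Gaussian observation by adding noise is a standard device [13].
- The use of additively independent frequencies to study large Fourier coefficients is in the spirit of Chang [2].

### Organization of the paper

Sections 1 and 2 present the nonadaptive and adaptive tests. Section 3 states the lower bound and deduces (2) and (4), and Section 4 discusses the results. The three theorems are proved in Sections 5 to 7, using lemmas collected in Section 8.

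## 1. Nonadaptive testing procedure

The test first discards the shifts that are clearly incompatible with the data. It then compares the energy of the signals with their correlation at the remaining shifts. Throughout the paper,
$$b=\log\ell,\qquad\epsilon=\ell^{-1/4}.$$

**Weights.** Given $p=(s,L)$, define
$$N=\Big(\frac{2(4s+1)L^2}{(C^*\rho_\sigma)^2}\Big)^{\frac1{2s}},\quad w_j=\Big(1-\big(\tfrac jN\big)^{2s}\Big)_+,\quad \kappa=\frac{8s^2}{(2s+1)(4s+1)},\quad V=\sqrt{2\kappa N}.\tag{5}$$
Here $\kappa=\int_0^1(1-x^{2s})^2dx$. Substituting (2) and (3) gives
$$\frac{L^2}{N^{2s}}=\frac{\sigma^2Va}{4s},\qquad r_\sigma(h)^2=2\sigma^2V\Big(a+h+\frac a{4s}\Big),\qquad N\asymp e^{a^2/2}\,\ell^{-\frac1{4s+1}}.\tag{6}$$
Let $M=\lceil2^{1/s}N\rceil$. A subset of $\{1,\dots,M\}$ is called *thin* if it has at most $3M\ell^{-13}$ elements.

**Removal of large coefficients.** Simulate an independent copy $(\eta_j,\eta_j^\#)$ of the noise. With $\bar\sigma^2=2\sigma^2(1+1/\ell)$, put
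$$X_j=(Y_j-\sigma\ell^{-1/2}\eta_j)/\bar\sigma,\qquad X_j^\circ=(\ell^{-1/2}Y_j+\sigma\eta_j)/\bar\sigma,$$
and define $X_j^\#,X_j^{\circ\#}$ in the same way. The main sample $(X,X^\#)$ is independent of the pilot sample $(X^\circ,X^{\circ\#})$. The pilot sample serves only to define
$$S=\{j:|X_j^\circ|^2+|X_j^{\circ\#}|^2>\ell^2\},\qquad g_j=V^{-1}w_j\mathbf 1_{\{j\notin S\}}.$$
We call $p$ *usable* if $S\cap[1,M]$ is thin.

**Statistics.** For a finitely supported real sequence $f$, let
$$\begin{aligned}U_f&=\sum_jf_j\big(|X_j|^2+|X_j^\#|^2-2\big),\qquad Z_f(\tau)=2\operatorname{Re}\sum_jf_jX_j\overline{X_j^\#}e^{\mathrm ij\tau},\\ T_f(\tau)&=U_f-Z_f(\tau)=\sum_jf_j\big(|X_j-e^{-\mathrm ij\tau}X_j^\#|^2-2\big).\end{aligned}\tag{7}$$
A set used as a subscript stands for its indicator. The subscript is omitted when $f=g$.

**Plausible shifts.** Let $Q=\lceil\ell M\rceil$ and $k=\lceil\ell^9\rceil$. Let $G$ be the subgroup of order $Q$ of $\mathbb R/2\pi\mathbb Z$. For $\mathbf u\in G^k$, put
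$$A_{\mathbf u}=\Big\{1\le j\le M:\Big|\frac1k\sum_{i=1}^ke^{\mathrm iju_i}\Big|>\frac1\ell\Big\}.$$
Let $\mathcal A$ consist of the thin sets among $S\cap[1,M]$ and the $A_{\mathbf u}$. Then $\log|\mathcal A|=O(\ell^{10})$. A shift $\tau$ is *plausible* for $p$ if
$$T(\tau)\le b,\qquad T_{[1,M]}(\tau)\le b\sqrt N,\qquad T_A(\tau)\le\sqrt N/\ell\quad\text{for all }A\in\mathcal A.\tag{8}$$

**The test.** For $t\in\mathbb R$, the test $\psi_{\sigma,t}$ rejects when $p$ is usable and every plausible $\tau$ satisfies
$$Z(\tau)\le a+\epsilon\qquad\text{and}\qquad U>a+t.\tag{9}$$
In particular, it rejects when $p$ is usable and no shift is plausible.

**Theorem 1.** *For all $s,L>0$ and $t,h\in\mathbb R$,*
$$\limsup_{\sigma\to0}\alpha(\psi_{\sigma,t})\le\Phi(-t/2)^2,\qquad\limsup_{\sigma\to0}\beta\big(\psi_{\sigma,t},\Theta_1^{s,L}(r_\sigma(h))\big)\le\Phi(t-h).$$

The proof is in Section 5. The next two paragraphs only explain the construction.

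### Heuristic for the performance of the nonadaptive procedure

Under the null hypothesis, the true shift $\tau^*$ is plausible. The variables $U$ and $Z(\tau^*)$ are nearly independent Gaussians with unit variance and a common unknown mean $m$. So (9) has probability about $\Phi(a-m)\Phi(m-a-t)$, which is largest at $m=a+t/2$.

Under the hardest alternatives the two signals are uncorrelated. Then $Z$ is essentially noise, with maximum close to $\sqrt{2\log N}\approx a$, and $U$ is approximately $\mathcal N(a+h,1)$.

### Heuristic for the constant

Bounding the bias through $|x-y|^2\le2(|x|^2+|y|^2)$ leads to the constant $2^{1/(8s+2)}C^*$. To remove the factor $2$, one must handle the shifts at which the signals are negatively correlated. If there are few such shifts, the noise is small at all of them, and the second condition in (8) excludes them. If there are many, the correlation is carried by a thin set $A_{\mathbf u}$, and the third condition applies.

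## 2. Adaptive testing procedure

Let $\mathcal R=[s_1,s_2]\times[L_1,L_2]\subset(0,\infty)^2$. Let $\Gamma$ be a product grid in $\mathcal R$ that contains the corners, has mesh at most $\ell^{-2}$ and has $O(\ell^4)$ points. We index the objects of Section 1 by $p$; they all use the same pilot sample. Put
$$\Gamma_{\rm u}=\{p\in\Gamma:p\text{ is usable}\},\qquad\hat\Gamma=\{p\in\Gamma_{\rm u}:U_p\ge a_p-3b\},\qquad\delta=\ell^{-1/10}.$$
The test $\tilde\psi_{\sigma,t}$ rejects when $\Gamma_{\rm u}\neq\emptyset$ and every $\tau$ that is plausible for all $p\in\Gamma_{\rm u}$ satisfies
$$\max_{p\in\Gamma_{\rm u}}\big(Z_p(\tau)-a_p\big)\le\epsilon,\qquad\max_{p\in\Gamma_{\rm u}}(U_p-a_p)>t,\qquad\|g_p-g_{p'}\|_2\le\delta\ \text{ for all }p,p'\in\hat\Gamma.\tag{10}$$

**Theorem 2.** *For all $t,h\in\mathbb R$,*
$$\limsup_{\sigma\to0}\alpha(\tilde\psi_{\sigma,t})\le\Phi(-t/2)^2,\qquad\limsup_{\sigma\to0}\sup_{(s,L)\in\mathcal R}\beta\big(\tilde\psi_{\sigma,t},\Theta_1^{s,L}(r^{s,L}_\sigma(h))\big)\le\Phi(t-h),$$
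*where $r_\sigma^{s,L}(h)$ is the radius (3).*

**Remark 1.** The rectangle need not be known. Apply the theorem to $\mathcal R_n=[1/n,n]^2$, and choose $\sigma_n\downarrow0$ such that, for $\sigma\le\sigma_n$, both bounds hold up to $1/n$ for all $h\in n^{-1}\mathbb Z\cap[-n,n]$. Use $\mathcal R_n$ when $\sigma_{n+1}<\sigma\le\sigma_n$. The resulting test depends only on $\sigma$ and $t$. By monotonicity in $h$, it satisfies Theorem 2 for every $h$ and every compact rectangle.

### Heuristic for the performance of the adaptive procedure

No Bonferroni correction is applied to $t$. The last condition in (10) allows rejection only if all the weights that come close to the threshold are almost equal, so that in effect a single statistic is tested. This costs no power, because the noise does not reach its maximal height at the same shift for two different weights.

## 3. Lower bound for the minimax error

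**Theorem 3.** *Let $s,L>0$, $h\in\mathbb R$ and $\alpha\in(0,1)$. Every family of tests with $\limsup_{\sigma\to0}\alpha(\psi_\sigma)\le\alpha$ satisfies*
$$\liminf_{\sigma\to0}\beta\big(\psi_\sigma,\Theta_1^{s,L}(r_\sigma(h))\big)\ge\beta^*(\alpha,h).$$

**Corollary.** *For all $s,L>0$ and $\alpha\in(0,1)$, the limit (4) holds, and it is attained by tests that do not depend on $(s,L)$. Moreover, for any $C_\sigma>0$,*
$$\begin{aligned}\beta_\sigma(\alpha,C_\sigma\rho_\sigma)\to0&\iff\sqrt\ell\,(C_\sigma-C^*)\to+\infty,\\ \beta_\sigma(\alpha,C_\sigma\rho_\sigma)\to1-\alpha&\iff\sqrt\ell\,(C_\sigma-C^*)\to-\infty.\end{aligned}$$
*In particular, $\rho_\sigma$ is the minimax separation rate and $C^*$ is the exact separation constant.*

*Proof.* Let $h_0=\min(h,q)$, so that $\Phi(-h_0)^2\ge\alpha$. The randomized test $\alpha\Phi(-h_0)^{-2}\psi_{\sigma,2h_0}$ has asymptotic level at most $\alpha$. Its asymptotic power is at least
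$$\alpha\Phi(-h_0)^{-2}\Phi(h-2h_0)=1-\beta^*(\alpha,h).$$
Multiplying it by a factor $1-o(1)$ makes its level at most $\alpha$. The same holds for the test of Remark 1. Together with Theorem 3, this proves (4). The equivalences follow because $\beta_\sigma(\alpha,\cdot)$ is nonincreasing and at most $1-\alpha$, while $\beta^*(\alpha,\cdot)$ decreases strictly from $1-\alpha$ to $0$. ∎

**Remark 2.** The single test with $t=2q$ is optimal for all $h\ge q$, that is, whenever the best possible power is at least $\sqrt\alpha$.

## 4. Discussion

### Model

The null hypothesis carries no smoothness assumption. Restricting it to $\mathcal F_{s,L}\times\mathcal F_{s,L}$ would not change (4), because the null prior of Section 7 gives this set probability tending to one.

### Comparison with signal detection

The reduction in [3] sets $\mathbf c^\#=0$, which removes the shift from the problem. In our least favorable configuration, both signals have enough energy to be detected easily, under either hypothesis. The difficulty is to decide whether they are correlated at one of about $N$ shifts. This produces the logarithm. The unknown energy under the null hypothesis produces the quantile of order $1-\sqrt\alpha$ in (4).

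### Future research

Our tests are designed to identify the statistical limit, and we make no claim about their behavior at moderate noise levels. They scan up to $\exp(O(\ell^{10}))$ sets, and we do not know whether (4) can be attained in time polynomial in $\sigma^{-1}$ for every $s>0$. Unequal noise levels and richer deformations are not treated here.

## 5. Proof of Theorem 1

The following conventions hold in the rest of the paper. The parameter $p$ ranges over a fixed rectangle $\mathcal R$, the numbers $h,t$ are fixed, and $\sigma$ is small. The letter $K$ denotes positive constants. All constants and remainders are uniform in $p$, in the signals and in the pilot samples under consideration.

An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(\ell^{-n})$ for every $n$. This property is preserved under intersections of $\ell^{O(1)}$ events.

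We have $X_j=\theta_j+\zeta_j$ and $X_j^\#=\theta_j^\#+\zeta_j^\#$, where $\theta=\mathbf c/\bar\sigma$ and $\theta^\#=\mathbf c^\#/\bar\sigma$. The $\zeta_j,\zeta_j^\#$ are independent circular complex Gaussians with $\mathbf E|\zeta_j|^2=\mathbf E|\zeta_j^\#|^2=1$. Let $\tilde U_f,\tilde Z_f$ be the statistics (7) computed from $(\zeta,\zeta^\#)$. Put
$$\mu_j=|\theta_j|^2+|\theta_j^\#|^2,\qquad\Delta_j(\tau)=|\theta_j-e^{-\mathrm ij\tau}\theta_j^\#|^2=\mu_j-2\operatorname{Re}\big(\theta_j\overline{\theta_j^\#}e^{\mathrm ij\tau}\big).$$
The means of $U_f$, $Z_f(\tau)$ and $T_f(\tau)$ are respectively
$$m_f=\sum_jf_j\mu_j,\qquad z_f(\tau)=2\operatorname{Re}\sum_jf_j\theta_j\overline{\theta_j^\#}e^{\mathrm ij\tau},\qquad D_f(\tau)=\sum_jf_j\Delta_j(\tau).$$
The *linear terms* $U_f-m_f-\tilde U_f$ and $Z_f(\tau)-z_f(\tau)-\tilde Z_f(\tau)$ are centered Gaussians of variance $2\sum f_j^2\mu_j$. Their difference has variance $4\sum f_j^2\Delta_j(\tau)$.

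A real sequence $f$ is *flat* if $2\|f\|_2^2\le1$ and $\|f\|_\infty\le\sigma^{1/K}$. Since $\kappa N-1\le\sum w_j^2\le\kappa N$, the sequence $g$ is flat, and $2\|g\|_2^2\to1$ when $p$ is usable.

### 5.1. First kind error

Let $\theta_j^\#=e^{\mathrm ij\tau^*}\theta_j$ for all $j$. Condition on a pilot sample for which $p$ is usable; for the others the test accepts.

We have $T_f(\tau^*)=\tilde U_f-\tilde Z_f(\tau^*)$. By Lemma 1(ii), $\tau^*$ satisfies the first two conditions of (8) w.o.p. By Lemma 1(i) with $x=K\ell^{10}$ and a union bound, w.o.p.
$$\max_{A\in\mathcal A}T_A(\tau^*)=O(\sqrt N\,\ell^{-3/2}).$$
Thus $\tau^*$ is plausible w.o.p., and it remains to show that
$$\mathbf P\big(Z(\tau^*)\le a+\epsilon,\ U>a+t\big)\le\Phi(-t/2)^2+o(1).\tag{11}$$

Both statistics have mean $m=m_g$, and $\operatorname{Var}Z(\tau^*)\le1+2m/V$. If $m>\ell$, Chebyshev's inequality gives $\mathbf P(Z(\tau^*)\le a+\epsilon)=o(1)$.

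If $m\le\ell$, the linear terms have variance at most $2\ell/V\to0$. By Lemma 1(iv), the probability in (11) is then
$$\Phi(a-m)\,\Phi(m-a-t)+o(1).$$
Since $\log\Phi$ is concave, the product is at most $\Phi(-t/2)^2$.

### 5.2. Second kind error

Fix signals in $\Theta_1^{s,L}(r_\sigma(h))$. By (6),
$$\sum_j\Big(\frac jN\Big)^{2s}\mu_j\le\frac{Va}{4s},\qquad\min_\tau\sum_j\Delta_j(\tau)\ge V\Big(a+h+\frac a{4s}-O(\ell^{-1/2})\Big).\tag{12}$$

**Step 1: the pilot sample.** The pair $(X_j^\circ,X_j^{\circ\#})$ equals $\ell^{-1/2}(\theta_j,\theta_j^\#)$ plus a standard complex Gaussian vector. W.o.p. these noise vectors have norm at most $\ell/2$ for all $j\le\sigma^{-4}$, a range that contains $[1,M_{p'}]$ for every $p'\in\mathcal R$. In that range,
$$j\notin S\Rightarrow\mu_j\le3\ell^3,\qquad j\in S\Rightarrow\mu_j\ge1.\tag{13}$$
If $n$ indices satisfy $\mu_j\ge1$, then $n^{2s+1}/(2s+1)\le\sum j^{2s}\mu_j\le L^2/\sigma^2$. Hence $n=O(\sigma^{-4/(4s+2)})=o(N\ell^{-13})$, and $p$ is usable. From now on we condition on such a pilot sample.

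**Step 2: few shifts have a large bias.** Let $\mathcal B$ be the nonrandom set of $\tau$ such that
$$D_A(\tau)\le2\sqrt N/\ell\ \text{ for all }A\in\mathcal A,\qquad\text{and}\qquad D_g(\tau)<a+h-\epsilon.\tag{14}$$
Write $[\tau]$ for a nearest point of $G$ to $\tau$. We claim that $[\mathcal B]=\{[\tau]:\tau\in\mathcal B\}$ has at most $k^3$ elements.

Otherwise, Lemma 3 gives $\tau_1,\dots,\tau_k\in\mathcal B$ such that $A_{\mathbf u}$ is thin for $\mathbf u=([\tau_1],\dots,[\tau_k])$. Put
$$\bar\Delta_j=\frac1k\sum_i\Delta_j(\tau_i),\qquad A^+=A_{\mathbf u}\cup(S\cap[1,M]).$$
We bound $\bar\Delta_j$ on three ranges.

- By (14), $\sum_{j\in A^+}\bar\Delta_j\le4\sqrt N/\ell$.
- If $j\le M$ and $j\notin A^+$, then $|k^{-1}\sum_ie^{\mathrm ij\tau_i}|\le1/\ell+\pi M/Q\le5/\ell$. Thus $\bar\Delta_j\le(1+5/\ell)\mu_j$. Also $1-Vg_j\le(j/N)^{2s}$.
- If $j>M$, then $\bar\Delta_j\le2\mu_j\le(j/N)^{2s}\mu_j$.

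With the first part of (12), these bounds give
$$\sum_j(1-Vg_j)\bar\Delta_j\le\Big(1+\frac5\ell\Big)\frac{Va}{4s}+\frac{4\sqrt N}\ell.$$
The second part of (12) then yields
$$\frac1k\sum_iD_g(\tau_i)=\sum_jg_j\bar\Delta_j\ge a+h-O(\ell^{-1/2}).$$
This contradicts (14) and proves the claim.

**Step 3: plausible shifts are peaks of the noise.** Apply Lemma 2 to $Vg$ and to the indicators of $[1,M]$ and of the sets in $\mathcal A$. A thin set satisfies $\ell^5\sqrt{|A|}=O(\sqrt N\ell^{-3/2})$. By parts (i) and (ii) of that lemma, w.o.p. every plausible $\tau$ therefore satisfies the first condition in (14).

Next consider the flat sequence $f=\mathbf 1_{[1,M]}/\sqrt{2M}$. By Lemma 1 and Step 2, w.o.p.
$$|\tilde U_f|\le b,\qquad\max_{[\mathcal B]}|\tilde Z_f|\le b,\qquad\|\tilde Z_f\|_\infty\le a+1.$$
Bernstein's inequality, recalled in Section 8, then gives $|\tilde Z_f|\le b+1$ on $\mathcal B$. Since $\Delta_j\le(j/N)^{2s}\mu_j$ for $j>M$, (12) gives $D_{[1,M]}\ge V(a+h-1)$ everywhere. By Lemma 2(ii), for all $\tau\in\mathcal B$,
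$$T_{[1,M]}(\tau)\ge Va/2-O(b\sqrt N)>b\sqrt N.$$
So no point of $\mathcal B$ is plausible.

It follows that w.o.p. every plausible $\tau$ has $D_g(\tau)\ge a+h-\epsilon$. By Lemma 2(ii), it then satisfies
$$U-Z(\tau)\ge a+h+\tilde U-\tilde Z(\tau)-2\epsilon.\tag{15}$$
The left side is at most $b$, and $|\tilde U|\le b$ w.o.p. Hence w.o.p. every plausible $\tau$ satisfies $\tilde Z(\tau)\ge a-3b$.

**Step 4: the signals are almost uncorrelated at these peaks.** We prove this step in the generality needed for Theorem 2. Let $p'\in\mathcal R$ be usable, and mark its objects with a prime. We claim that w.o.p. every $\tau$ that is plausible for both $p$ and $p'$ satisfies
$$|Z'(\tau)-\tilde Z'(\tau)|=O(\ell^{-1/2}).\tag{16}$$

Let $\nu=\sigma^{1/(8s_2+2)}$ and $\mathcal D=\{\tau:|z'(\tau)|>(m'+1)/\ell\}$. By Parseval's identity and (13),
$$\int_0^{2\pi}z'(\tau)^2d\tau\le\pi\sum_j(g_j'\mu_j)^2\le3\pi\ell^3m'/V'.$$
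The nonrandom set $\mathcal D$ therefore has Lebesgue measure at most $K\ell^5/V'\le\nu^3$.

By Lemma 1(ii) and (6), $\mathbf P(\tilde Z(\tau)\ge a-4b)\le Ke^{4ab}/N$ for each $\tau$. By Fubini's theorem and Markov's inequality, the set $\mathcal D\cap\{\tilde Z\ge a-4b\}$ has measure less than $\nu^2/N$, except with probability at most $K\nu e^{4ab}$. As $ab=o(\ell)$, this bound on the measure holds w.o.p.

Let $\tau$ be plausible for $p$. By Step 3, Lemma 1(iii) and Bernstein's inequality, $\tilde Z\ge a-4b$ on the arc of radius $\nu^2/N$ around $\tau$. This arc must contain a point $\tau_1\notin\mathcal D$, and
$$|z'(\tau)-z'(\tau_1)|\le\sum_jg_j'\mu_j|e^{\mathrm ij\tau}-e^{\mathrm ij\tau_1}|\le\nu m'+2\sum_{j>N/\nu}g_j'\mu_j.$$
The last sum vanishes unless $N'>N$. In that case $g_j'\le K/V$, and the sum is $O(a\nu^{2s})$ by (12). Thus $|z'(\tau)|\le2(m'+1)/\ell$.

Lemma 2(iii), applied to $V'g'$, and Lemma 1(ii) now give w.o.p.
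$$|Z'(\tau)-\tilde Z'(\tau)|\le4(m'+1)/\ell,\qquad U'\ge m'/2-b-1.$$
If $\tau$ is also plausible for $p'$, then $U'\le Z'(\tau)+b$. Since $\|\tilde Z'\|_\infty\le a'+\epsilon/2$ w.o.p., this forces $m'=O(\sqrt\ell)$, and (16) follows.

**Step 5: conclusion.** Take $p'=p$ in (16), and use (15) and Lemma 1(iii). W.o.p., every plausible $\tau$ satisfies
$$Z(\tau)\le a+\epsilon,\qquad U\ge a+h+\tilde U-3\epsilon.\tag{17}$$
On this event, the test can accept only if $\tilde U\le t-h+3\epsilon$. By Lemma 1(iv), this has probability $\Phi(t-h)+o(1)$. ∎

## 6. Proof of Theorem 2

### 6.1. First kind error

Condition on a pilot sample with $\Gamma_{\rm u}\ne\emptyset$. By Section 5.1, w.o.p. the true shift $\tau^*$ is plausible for all $p\in\Gamma_{\rm u}$. Rejection then requires (10) at $\tau^*$.

Let $p_0$ maximize the nonrandom quantity $m_p-a_p$ over $\Gamma_{\rm u}$. If $m_{p_0}>\ell$, the event $Z_{p_0}(\tau^*)\le a_{p_0}+\epsilon$ has probability $o(1)$, as in Section 5.1.

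Otherwise $m_p\le2\ell$ for all $p\in\Gamma_{\rm u}$, so the linear terms have variance at most $\sigma^{1/K}$. Using also Lemma 1(ii), w.o.p. the following bounds hold for all $p\in\Gamma_{\rm u}$:
$$|U_p-m_p-\tilde U_p|\le1/\ell,\qquad|\tilde U_p|\le b,\qquad|\tilde U_p-\tilde U_{p_0}|\le\sqrt2\,\delta b\ \text{ if }\|g_p-g_{p_0}\|_2\le\delta.$$
The last one uses the flat sequence $(g_p-g_{p_0})/(\sqrt2\,\delta)$.

Suppose that (10) holds, and choose $p$ with $U_p-a_p>t$. By the choice of $p_0$,
$$U_{p_0}-a_{p_0}>t-|\tilde U_p-\tilde U_{p_0}|-2/\ell.$$
The right side is at least $-3b$, so both $p$ and $p_0$ belong to $\hat\Gamma$. The last condition in (10) gives $\|g_p-g_{p_0}\|_2\le\delta$. The same display then shows that
$$U_{p_0}-a_{p_0}>t-\sqrt2\,\delta b-2/\ell=t-o(1).$$
We also have $Z_{p_0}(\tau^*)\le a_{p_0}+\epsilon$. Apply (11) at $p_0$ with any fixed $t_1<t$, and let $t_1\uparrow t$. This gives the bound $\Phi(-t/2)^2$.

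### 6.2. Second kind error

Fix $h_1<h$. Given $(s,L)\in\mathcal R$, choose $p\in\Gamma$ by rounding $s$ down and $L$ up. This enlarges the Sobolev ball and changes the radius (3) by a factor $1+O(1/\ell)$. Replacing $h$ by $h_1$ decreases the radius by a relative amount of order $\ell^{-1/2}$. Hence
$$\Theta_1^{s,L}(r_\sigma^{s,L}(h))\subset\Theta_1^p(r_\sigma^p(h_1)),$$
and Section 5.2 applies to $p$ and $h_1$. In particular, $p\in\Gamma_{\rm u}$ w.o.p.

The following statements hold w.o.p., simultaneously for every $\tau$ that is plausible for all points of $\Gamma_{\rm u}$.

- By (16) and Lemma 1(iii), $Z_{p'}(\tau)\le a_{p'}+\epsilon$ for all $p'\in\Gamma_{\rm u}$. This is the first condition in (10).
- By (8) and (16), each $p'\in\hat\Gamma$ satisfies $\tilde Z_{p'}(\tau)\ge U_{p'}-b-o(1)\ge a_{p'}-5b$. Lemma 4 then gives the third condition in (10).
- By (17), the second condition in (10) holds if $\tilde U_p>t-h_1+3\epsilon$.

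The probability of acceptance is thus at most $\Phi(t-h_1)+o(1)$, uniformly. Let $h_1\uparrow h$. ∎

## 7. Proof of Theorem 3

Fix $h_1>h$ and let $h_0=\min(h,q)$.

### 7.1. The priors

Put
$$\bar N=N\,(1+h_1/a)^{-2/(4s+1)}(1-1/\ell).$$
Define $\bar w,\bar V$ by (5) with $\bar N$ in place of $N$. The sequence $\bar g=\bar w/\bar V$ is flat, and $2\|\bar g\|_2^2=1+O(1/N)$. For $i=0,1$, let $v_{ij}=(a+h_i)\bar g_j$. Let $G_0$ be the subgroup of $\mathbb R/2\pi\mathbb Z$ of order $n=\lfloor N/\ell^2\rfloor$.

- Under $\Pi_1$, all the $c_j,c_j^\#$ are independent circular Gaussians with $\mathbf E|c_j|^2=\mathbf E|c_j^\#|^2=2\sigma^2v_{1j}$.
- Under $\Pi_0$, the $c_j$ are independent circular Gaussians with $\mathbf E|c_j|^2=2\sigma^2v_{0j}$, and $c_j^\#=e^{\mathrm ij\tau}c_j$ for an independent $\tau$ uniform on $G_0$.

Clearly $\Pi_0(\Theta_0)=1$. To study $\Pi_1$, note that
$$\int_0^1x^{2s}(1-x^{2s})dx=\frac\kappa{4s},\qquad\int_0^1(1-x^{2s})dx=\frac{(4s+1)\kappa}{4s}.$$
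Comparing sums with integrals and using (6), we get under $\Pi_1$
$$\begin{aligned}\mathbf E\sum_jj^{2s}|c_j|^2&=L^2(1-1/\ell)^{2s+1/2}\big(1+O(1/N)\big),\\ \mathbf E\big(\|\mathbf c\|_2^2+\|\mathbf c^\#\|_2^2\big)&=(C^*\rho_\sigma)^2(1+h_1/a)^{\frac{4s}{4s+1}}\big(1+O(1/\ell)\big)=r_\sigma(h_1)^2\big(1+O(1/\ell)\big).\end{aligned}$$
Both random sums have relative standard deviation $O(N^{-1/2})$.

The process $2\operatorname{Re}\sum c_j\overline{c_j^\#}e^{\mathrm ij\tau}$ has the law of $2\sigma^2(a+h_1)\tilde Z_{\bar g}(\tau)$. By Lemma 1(iii), its supremum norm is w.o.p. $O(\sigma^2\ell)=o(\rho_\sigma^2/\ell)$. Since $r_\sigma(h_1)^2/r_\sigma(h)^2-1\asymp\ell^{-1/2}$, we conclude that
$$\Pi_1\big(\Theta_1^{s,L}(r_\sigma(h))\big)\to1.$$

Let $\mathbf P_0,\mathbf P_1$ be the laws of the data under these priors. We have shown that
$$\mathbf E_0\psi_\sigma\le\alpha+o(1),\qquad\beta\big(\psi_\sigma,\Theta_1^{s,L}(r_\sigma(h))\big)\ge1-\mathbf E_1\psi_\sigma-o(1).$$
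We compare both laws with a third law $\mathbf P_*$, under which the variables
$$x_j=\frac{Y_j}{\sqrt{2\sigma^2(1+v_{0j})}},\qquad y_j=\frac{Y_j^\#}{\sqrt{2\sigma^2(1+v_{0j})}}$$
are independent circular Gaussians of variance one. In the rest of this section, $\tilde U$ and $\tilde Z$ are computed from $(x,y)$.

### 7.2. The likelihood ratio of the null mixture

We show that, under $\mathbf P_*$,
$$\frac{d\mathbf P_0}{d\mathbf P_*}\ge\Phi(-h_0)-o_P(1).\tag{18}$$

Under $\Pi_0$ and given $\tau$, the pair $(x_j,e^{-\mathrm ij\tau}y_j)$ has correlation $\gamma_j=v_{0j}/(1+v_{0j})=O(\sqrt{\ell/N})$. Therefore $d\mathbf P_0/d\mathbf P_*=n^{-1}\sum_{\tau\in G_0}\Lambda_\tau$, where
$$\log\Lambda_\tau=\sum_j\bigg[-\log(1-\gamma_j^2)+\frac{2\gamma_j\operatorname{Re}(x_j\bar y_je^{\mathrm ij\tau})-\gamma_j^2(|x_j|^2+|y_j|^2)}{1-\gamma_j^2}\bigg].$$
Put $\lambda=\sqrt2\|\gamma\|_2=a+h_0+o(1)$, $f=\gamma/\lambda$ and $W=\tilde Z_f$. Expanding in $\gamma_j$ gives
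$$\log\Lambda_\tau=\lambda W(\tau)-\frac{\lambda^2}2-\sum_j\gamma_j^2(|x_j|^2+|y_j|^2-2)+O\Big(\sum_j\gamma_j^3(1+|x_j|^2+|y_j|^2)\Big).$$
The last two terms are $O_P(\ell^{3/2}N^{-1/2})$, uniformly in $\tau$. It is thus enough to prove that
$$\frac1n\sum_{\tau\in G_0}F_\tau\to\Phi(-h_0)\ \text{ in probability},\qquad\text{where }F_\tau=e^{\lambda W(\tau)-\lambda^2/2}\,\mathbf 1_{\{W(\tau)\le a-\epsilon\}}.$$

The sequence $f_j^2$ is nonincreasing. For distinct $\tau,\tau'\in G_0$, Abel summation gives
$$\Big|\sum_jf_j^2e^{\mathrm ij(\tau-\tau')}\Big|\le\frac{f_1^2}{|\sin((\tau-\tau')/2)|}=O(n/N)=O(\ell^{-2}).$$
Apply the first assertion of Lemma 1 to the complex sequence $f_j(ue^{\mathrm ij\tau}+u'e^{\mathrm ij\tau'})$. Uniformly in such $\tau,\tau'$ and in real $u,u'$ with $|u|,|u'|\le2a$, it yields
$$\mathbf E_*e^{uW(\tau)+u'W(\tau')}=\exp\Big(\frac{u^2+u'^2}2+O(1/\ell)\Big).\tag{19}$$

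Consider the measure with density $e^{\lambda W(\tau)+\lambda W(\tau')-\lambda^2}$ with respect to $\mathbf P_*$. By (19), its mass tends to one, and under it the Laplace transform of $(W(\tau)-\lambda,W(\tau')-\lambda)$ tends to that of $\mathcal N(0,I_2)$. The same argument applies to a single shift. Since $a-\epsilon-\lambda\to-h_0$, we obtain, uniformly in $\tau\ne\tau'$,
$$\mathbf E_*F_\tau\to\Phi(-h_0),\qquad\mathbf E_*F_\tau F_{\tau'}\to\Phi(-h_0)^2.$$

For the diagonal terms, let $u=a-\epsilon$, so that $u\le2\lambda$. On $\{W\le u\}$ we have $2\lambda W\le uW+(2\lambda-u)u$. By (19) and (6),
$$\mathbf E_*F_\tau^2\le2e^{u^2/2-(\lambda-u)^2}\le KN\ell\,e^{-a\epsilon}=o(n),$$
because $a\epsilon\asymp\ell^{1/4}$. The variance of $n^{-1}\sum F_\tau$ therefore tends to zero, which proves (18).

### 7.3. Conclusion

Since $0\le\psi_\sigma\le1$, (18) gives $\mathbf E_0\psi_\sigma\ge\Phi(-h_0)\mathbf E_*\psi_\sigma-o(1)$. Hence
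$$\limsup_{\sigma\to0}\mathbf E_*\psi_\sigma\le\alpha_*:=\alpha/\Phi(-h_0)\le\sqrt\alpha<1.$$

Let $\omega_j=(v_{1j}-v_{0j})/(1+v_{1j})$, so that $\sqrt2\|\omega\|_2\to h_1-h_0>0$. Then
$$\log\frac{d\mathbf P_1}{d\mathbf P_*}=\sum_j\big[2\log(1-\omega_j)+\omega_j(|x_j|^2+|y_j|^2)\big]=\tilde U_\omega-\|\omega\|_2^2+o(1).$$
By Lemma 1(iv), this converges in law under $\mathbf P_*$ to $\mathcal N\big(-\tfrac12(h_1-h_0)^2,(h_1-h_0)^2\big)$. The Neyman–Pearson lemma and Le Cam's third lemma give
$$\limsup_{\sigma\to0}\mathbf E_1\psi_\sigma\le\Phi\big(\Phi^{-1}(\alpha_*)+h_1-h_0\big).$$
Let $h_1\downarrow h$. If $h\le q$, the bound tends to $\alpha/\Phi(-h)$. If $h\ge q$, then $\alpha_*=\Phi(-q)$ and the bound tends to $\Phi(h-2q)$. In both cases the limit is $1-\beta^*(\alpha,h)$. ∎

## 8. Lemmas

We use Bernstein's inequality in the following form: a trigonometric polynomial $P$ of degree at most $n$ satisfies $|P(\tau)-P(\tau')|\le n\|P\|_\infty|\tau-\tau'|$. All weight sequences below are nonrandom, as they are once the pilot sample is fixed.

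**Lemma 1.** *If $f$ is finitely supported and $\|f\|_\infty\le1/2$, then $\log\mathbf Ee^{\tilde U_f}$ and $\log\mathbf Ee^{\tilde Z_f(\tau)}$ are both of the form $\|f\|_2^2(1+O(\|f\|_\infty))$. For $\tilde Z_f$, the sequence $f$ may be complex.*

*Now let $f$ be any finitely supported real sequence, and let $W$ be one of $\pm\tilde U_f,\pm\tilde Z_f(\tau)$.*

*(i) For $x>0$, $\mathbf P\big(W>K(\|f\|_2\sqrt x+\|f\|_\infty x)\big)\le e^{-x}$.*

*(ii) If $f$ is flat, then $\mathbf P(W\ge y)\le2e^{-y^2/2}$ for $0\le y\le\ell$. In particular, w.o.p. $|W|$ is smaller than any fixed positive multiple of $b$.*

*(iii) If $f$ is flat and supported in $[1,Ke^{a^2/2}]$, then w.o.p. $\|\tilde Z_f\|_\infty\le a+\epsilon/2$.*

*(iv) If $f$ is flat and $2\|f\|_2^2\to1$, then $(\tilde U_f,\tilde Z_f(\tau))$ converges in law to $\mathcal N(0,I_2)$. The law of this pair does not depend on $\tau$.*

*Proof.* The variables $|\zeta_j|^2,|\zeta_j^\#|^2$ are standard exponential. Given $\zeta^\#$, the variable $\tilde Z_f(\tau)$ is centered Gaussian with variance $2\sum|f_j\zeta_j^\#|^2$. Hence
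$$\mathbf Ee^{\tilde U_f}=\prod_j\frac{e^{-2f_j}}{(1-f_j)^2},\qquad\mathbf Ee^{\tilde Z_f(\tau)}=\prod_j\frac1{1-|f_j|^2}.$$
This gives the first assertion. Chernoff's bound with parameter $\min\big(\sqrt x/\|f\|_2,\,1/(2\|f\|_\infty)\big)$ gives (i), and with parameter $y$ it gives (ii).

For (iii), take a regular grid of $\lceil K\ell e^{a^2/2}\rceil$ shifts. By (ii), the maximum of $|\tilde Z_f|$ on the grid exceeds $a+\epsilon/4$ with probability $O(\ell e^{-a\epsilon/4})$. By Bernstein's inequality, $\|\tilde Z_f\|_\infty$ is at most $(1-\pi/\ell)^{-1}$ times this maximum.

For (iv), the two sums
$$\tilde U_f\pm\tilde Z_f(\tau)=\sum_jf_j\big(|\zeta_j\pm e^{-\mathrm ij\tau}\zeta_j^\#|^2-2\big)$$
are independent, and each has variance $4\|f\|_2^2\to2$. Lindeberg's theorem applies because $\|f\|_\infty\to0$. ∎

**Lemma 2.** *Assume $\sum\mu_j\le\sigma^{-K}$. Let $\mathcal V$ be a family of $[0,1]$-valued sequences supported in $[1,\sigma^{-4}]$, with $\log|\mathcal V|=O(\ell^{10})$. W.o.p., for all $v\in\mathcal V$ and all $\tau$:*

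*(i) $|\tilde U_v|+|\tilde Z_v(\tau)|\le K(\ell^5\|v\|_2+\ell^{10})$;*

*(ii) $T_v(\tau)\ge(1-1/\ell)D_v(\tau)+\tilde U_v-\tilde Z_v(\tau)-K\ell^{11}$;*

*(iii) $|U_v-m_v-\tilde U_v|+|Z_v(\tau)-z_v(\tau)-\tilde Z_v(\tau)|\le m_v/\ell+K\ell^{11}$.*

*Proof.* W.o.p. $|\zeta_j|+|\zeta_j^\#|\le\ell$ for all $j\le\sigma^{-4}$. On this event, all the functions of $\tau$ in the statement are Lipschitz with constant $\sigma^{-O(1)}$. It suffices to prove the bounds on a fixed grid of $\sigma^{-O(1)}$ shifts.

Let $x$ be a large enough multiple of $\ell^{10}$ to allow a union bound over this grid and over $\mathcal V$. Then (i) follows from Lemma 1(i). A centered Gaussian variable of variance at most $4y$ is bounded in absolute value by
$$\sqrt{8xy}\le\frac y{2\ell}+4\ell x$$
with probability at least $1-2e^{-x}$. Applying this to the difference of the two linear terms, with $y=D_v(\tau)$, gives (ii). Applying it to each linear term, with $y=m_v$, gives (iii). ∎

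**Lemma 3.** *If $J\subset G$ has more than $k^3$ elements, then $A_{\mathbf u}$ is thin for some $\mathbf u\in J^k$.*

*Proof.* We choose distinct $u_1,\dots,u_k\in J$ forming a Sidon set, which means that the sum of two of them determines the unordered pair. Suppose that $i<k$ points have been chosen. The next point $x$ must avoid the equations $x=u+u'-u''$ and $2x=u+u'$, where $u,u',u''$ are already chosen. These exclude at most $i^3+2i^2<k^3$ values, so the choice is possible.

By orthogonality of characters,
$$\sum_{j=1}^Q\Big|\sum_{i=1}^ke^{\mathrm iju_i}\Big|^4=Q\cdot\#\{(i_1,i_2,i_3,i_4):u_{i_1}+u_{i_2}=u_{i_3}+u_{i_4}\}\le2k^2Q.$$
Since $M\le Q$, Markov's inequality gives $|A_{\mathbf u}|\le2Q\ell^4/k^2\le3M\ell^{-13}$. ∎

**Lemma 4.** *Let $p,p'\in\mathcal R$ be usable, with $\|g-g'\|_2>\delta$. W.o.p., no $\tau$ satisfies both $\tilde Z(\tau)\ge a-5b$ and $\tilde Z'(\tau)\ge a'-5b$.*

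*Proof.* Assume $a\ge a'$, and let $\chi=2\langle g,g'\rangle\in[0,1]$. The sequence $(g+\epsilon g')/(1+\epsilon\chi+\epsilon^2)$ is flat and supported in $[1,Ke^{a^2/2}]$. We work on the event given by Lemma 1(iii) for this sequence.

If some $\tau$ satisfies both inequalities, then
$$a+\epsilon a'-10b\le(1+\epsilon\chi+\epsilon^2)(a+\epsilon).$$
Subtracting $a$ and dividing by $\epsilon a\asymp1/\epsilon$, we get
$$\chi\ge a'/a-O(b\epsilon).$$
In particular, $\chi$ is bounded away from zero. Since $\chi\le2\min(N,N')/(VV')$, this forces $N\asymp N'$. By (6), $a^2-a'^2=O(b)$, so $a'/a=1-O(b/\ell)$. Therefore
$$\|g-g'\|_2^2\le1-\chi=O(b\epsilon)=o(\delta^2),$$
which contradicts the assumption. ∎
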